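\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Quadratic points and ranks over large fields]{Quadratic points and the rank of elliptic curves over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field which is not algebraic over a finite field, $K(2)$ the compositum of its separable quadratic extensions, and $E/K$ an elliptic curve. We show that for any finitely many automorphisms $\sigma_1,\ldots,\sigma_e$ of $K(2)/K$, the curve $E$ has infinite rank over their fixed field. Nothing is assumed about rational points, $2$-torsion or the characteristic. In particular, $E(K)$ has infinite rank if $K$ has only finitely many separable quadratic extensions. Over number fields we obtain a power lower bound for the number of fixed quadratic extensions in which the rank grows. The analogue of the main theorem for abelian surfaces is false.
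\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with separable closure $K_s$, and put $G_K=Gal(K_s/K)$. For $\sigma=(\sigma_1,\ldots,\sigma_e)\in G_K^e$ and a Galois extension $F/K$, let $F^\sigma$ be the subfield of $F$ fixed by all the $\sigma_i$. A theorem of G.~Frey and M.~Jarden \cite{fj} says that a nonzero abelian variety over an infinite finitely generated field $K$ has infinite rank over $K_s^\sigma$ for almost all $\sigma$. M.~Larsen \cite{larsen} asked whether this holds for every $\sigma$, and the affirmative answer is known as Larsen's conjecture.

In \cite{im}, B.-H.~Im proved it for $e=1$ and for an elliptic curve over a number field with a rational point $P$ such that $2P\neq O$ and $3P\neq O$. Im and Larsen \cite{il08} then settled the case $e=1$ for all abelian varieties in characteristic different from $2$. For arbitrary $e$ and elliptic curves over $\bbq$, T.~and V.~Dokchitser \cite{dd} gave a conditional proof, and S.~Choi and Im \cite{ci} treated analytic rank at most $1$. Recently Im and Larsen \cite{il25} proved the conjecture for all $e$ and all elliptic curves in characteristic $0$.

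One can ask for much more, namely that the fixed points be of the smallest possible degree. Let $K(2)$ be the compositum of the separable quadratic extensions of $K$, a subfield of the maximal abelian extension $K_{ab}$. Does an elliptic curve $E/K$ already have infinite rank over $K(2)^\sigma$? The constructions above do not show this. In \cite{im} the Galois groups are transitive subgroups of large alternating groups. In \cite{il25} the points are traces of points which are quadratic over an extension of $K(E[2])$, so they need not be defined over $K_{ab}$. Quadratic points have been obtained in special cases: when $\sigma$ is a complex conjugation (\cite{im}, section 4), when $e=1$ and the $2$-torsion is rational (\cite{im2}; see also \cite{ilr}), and for arbitrary $e$ when the $2$-torsion and one further point are rational (\cite{il13}; see \cite{il25}, section 3).

We answer the question in general. Our main result, Theorem \ref{thm:main}, is as follows.

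\begin{quote}
\emph{Let $K$ be any field which is not algebraic over a finite field. For every elliptic curve $E/K$, every $e\geq 0$ and every $\sigma\in G_K^e$, the rank of $E(K(2)^\sigma)$ is infinite, and equal to the cardinality of $K$.}
\end{quote}

Since $K(2)^\sigma\subseteq K_{ab}^\sigma\subseteq K_s^\sigma$, this contains the main theorem of \cite{im} and the infinite rank theorem of \cite{il25}. It also shows that an elliptic curve has infinite rank over $K$ itself as soon as $K$ has finitely many separable quadratic extensions, whereas \cite{il25} requires the whole group $G_K$ to be finitely generated. For $K=\bbq$ the theorem says that, given any completely multiplicative functions $\lambda_1,\ldots,\lambda_e:\bbz-\{0\}\to\{\pm1\}$, there are infinitely many squarefree $d$ with $\lambda_1(d)=\cdots=\lambda_e(d)=1$ such that the twist of $E$ by $d$ has positive rank. We do not settle Larsen's conjecture in higher dimension. The stronger statement proved here is in fact false in dimension $2$.

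The strategy is the following. Write $E$ as $y^2=f(x)$ with $f$ monic. The elements of $K^*$ whose square roots are fixed by $\sigma$ form a subgroup $H$ of finite index, and we need $x\in K$ with $f(x)\in H$. The idea of attacking this problem by Ramsey theory is due to Im and Larsen \cite{il13}, who apply the Hales-Jewett theorem to linear factors. When $f$ is irreducible there are no such factors. Instead we work in $K[\theta]=K[T]/(f)$ and consider factorizations
$$b(\theta-x)=\alpha\beta,\qquad b,x\in K.$$
Such factorizations also underlie the bilinear estimates of D.~R.~Heath-Brown \cite{hb} and H.~Helfgott \cite{helf} for binary cubic forms. Taking norms gives $-b^3f(x)=\Nm(\alpha)\Nm(\beta)$. We make no attempt to determine the two norms modulo $H$. We only arrange a family of factorizations in which $\beta$ is fixed and $\Nm(\alpha)$ stays in one coset of $H$, while $b$ runs through all cosets. Then $f(x)$ runs through all cosets too.

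In section 2, we derive two coloring lemmas from the polynomial Hales-Jewett theorem of V.~Bergelson and A.~Leibman.

In section 3, we carry out the above plan. We show that a cubic polynomial over an infinite field takes values in every coset of every subgroup of $K^*$ of finite index prime to $3$. Section 4 gives the additive substitute needed in characteristic $2$.

In section 5, we deduce that over an infinite finitely generated field the quadratic twists of positive rank meet every coset of every subgroup of finite index in the group of quadratic characters. For a number field $K$, we show that the rank grows in at least $X^{1/4-\varepsilon}$ quadratic extensions which are fixed by $\sigma$ and have discriminant of norm at most $X$.

In section 6, we prove the main theorem and give the counterexample in dimension $2$.

\section{Finite colorings of the affine plane over an infinite field}

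An $r$-coloring of a set is a map from it to a set with $r$ elements. We write $[N]=\{1,\ldots,N\}$. The following is the case of degree $2$ of the polynomial Hales-Jewett theorem, the main theorem of \cite{bl}.

\begin{thm}[Bergelson-Leibman]\label{thm:phj}
Let $S$ be a nonempty finite set and $r$ a positive integer. There is an integer $N$ with the following property. For every $r$-coloring of the set of subsets of $[N]^2\times S$, there are a set $U\subseteq [N]^2\times S$ and a nonempty set $\gamma\subseteq[N]$ such that $U\cap(\gamma^2\times S)=\emptyset$ and the sets $U\cup(\gamma^2\times\{s\})$, for $s\in S$, all have the same color.
\end{thm}

In the next lemma it is essential that $\Omega$ is finite and does not depend on the coloring.

\begin{lem}\label{lem:plane}
Let $K$ be an infinite field, $S\subset K$ a nonempty finite set and $r$ a positive integer. There is a finite set $\Omega\subset K\times K\times K^*$ such that for every $r$-coloring of $K^2$, there is $(m,v,d)\in\Omega$ for which the points
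$$(m+sd,\ v+msd),\qquad s\in S,$$
all have the same color.
\end{lem}

\begin{proof}
Take $N$ from Theorem \ref{thm:phj}. Since $K$ is infinite, we can successively choose $d_1,\ldots,d_N\in K$ so that $d_\gamma=\sum_{i\in\gamma}d_i$ is nonzero for every nonempty $\gamma\subseteq[N]$. For $U\subseteq[N]^2\times S$, let $U_{ij}\in K$ be the sum of all $s$ with $(i,j,s)\in U$, and put
$$\pi(U)=\Big(\sum_i U_{ii}d_i,\ \ \sum_{i<j}(U_{ii}U_{jj}-U_{ij}^2)d_id_j\Big)\in K^2.$$
Let $\Omega$ be the finite set of all triples $(\pi(U),d_\gamma)$.

Given a coloring of $K^2$, pull it back by $\pi$ and let $U$ and $\gamma$ be as in Theorem \ref{thm:phj}. Put $(m,v)=\pi(U)$ and $d=d_\gamma$. When $U$ is replaced by $U\cup(\gamma^2\times\{s\})$, the entries $U_{ij}$ with $i,j\in\gamma$ change from $0$ to $s$, and no other entry changes. So the first coordinate of $\pi$ increases by $sd$. In the second coordinate, a pair of indices both in $\gamma$ contributes $0$ before and after, and a pair outside $\gamma$ is unaffected. The remaining pairs give the increase
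$$\sum_{i\in\gamma}\sum_{j\notin\gamma}sU_{jj}d_id_j=sdm.$$
Hence $\pi(U\cup(\gamma^2\times\{s\}))=(m+sd,v+msd)$, and the lemma follows.
\end{proof}

Let $H$ be a subgroup of finite index in $K^*$. By the \emph{$H$-color} of $y\in K$ we mean the set $yH$. There are $[K^*:H]+1$ such colors, one of which is $\{0\}$. The next lemma is essentially the argument of \cite{il13} (see also \cite{il25}, section 3, and \cite{bs} for earlier uses of Ramsey theory on such subgroups).

\begin{lem}\label{lem:thick}
Let $K$ be an infinite field, $H\leq K^*$ a subgroup of finite index and $\Phi\subset K$ a finite set. There are polynomials $z_1,\ldots,z_k$ of degree $1$ over $K$ such that for every $w\in K$, at least one of the sets $z_i(w)+\Phi$ lies in a single coset of $H$ in $K^*$.
\end{lem}

\begin{proof}
We may assume $|\Phi|\geq2$. Take $\Omega$ from Lemma \ref{lem:plane} with $S=\Phi$ and $r=[K^*:H]+1$. Let the $z_i$ be the polynomials $(w+m)/d$ in $w$, for $(m,v,d)\in\Omega$. Given $w\in K$, color $(y_1,y_2)\in K^2$ by the $H$-color of $w+y_1$. Then for some $(m,v,d)\in\Omega$, all elements of $w+m+d\Phi$ have the same $H$-color. This color is not $\{0\}$, as $|\Phi|\geq 2$. Now divide by $d$.
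\end{proof}

\section{Values of a cubic polynomial modulo a subgroup of finite index}

Let $f=T^3+pT^2+\cdots$ be a monic cubic polynomial over a field $K$ of any characteristic. Let $\theta$ be the image of $T$ in the algebra $K[T]/(f)$, and let $\Nm$ be the norm from this algebra to $K$. Thus $\Nm(x-\theta)=f(x)$ for $x\in K$.

\begin{lem}\label{lem:identity}
For $m,u,t\in K$, put
\begin{align*}
\alpha&=(\theta-m)(\theta+2m+p+t)-u,\\
\beta&=(\theta-m)(\theta+2m+p)+f'(m)+u,\\
a&=u^2+f'(m)u+(3m+p+t)f(m),\\
b&=tu-f(m).
\end{align*}
Then $\alpha\beta=b(\theta-m)-a$. Hence, if $b\neq0$ and $x=m+a/b$, then
\begin{equation}\label{eq:norm}
f(x)=-b^{-3}\Nm(\alpha)\Nm(\beta).
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=\theta-m$ and $n=3m+p$. Then $\alpha=\eta(\eta+n+t)-u$ and $\beta=\eta(\eta+n)+f'(m)+u$. Expanding $f(\theta)=0$ around $m$ gives
$$\eta^3+n\eta^2+f'(m)\eta+f(m)=0,$$
so $\eta\beta=u\eta-f(m)$. Therefore
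\begin{align*}
\alpha\beta&=(\eta+n+t)\big(u\eta-f(m)\big)-u\big(\eta(\eta+n)+f'(m)+u\big)\\
&=\big(tu-f(m)\big)\eta-(n+t)f(m)-f'(m)u-u^2=b\eta-a.
\end{align*}
If $b\neq0$, this equals $b(\theta-x)$, and we take norms.
\end{proof}

\begin{prop}\label{prop:cubic}
Let $K$ be an infinite field and $f\in K[T]$ a polynomial of degree $3$. Let $H\leq K^*$ be a subgroup of finite index prime to $3$, and $C$ a coset of $H$. Then there are nonconstant rational functions $X_1,\ldots,X_J$ over $K$, of degree at most $2$, such that for all but finitely many $w\in K$, we have $f(X_j(w))\in C$ for some $j$. In particular, $f(x)\in C$ for infinitely many $x\in K$.
\end{prop}

\begin{proof}
Dividing $f$ and $C$ by the leading coefficient, we may assume that $f$ is monic. Let $S\subset K^*$ be a set of representatives of $K^*/H$, and take $\Omega$ from Lemma \ref{lem:plane} for this $S$ and $r=[K^*:H]+1$.

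Let $z$ be a parameter. For $\omega=(m,v,d)\in\Omega$ and $s\in S$, apply Lemma \ref{lem:identity} with this $m$ and with
$$t=sd,\qquad u=z+v-2m^2-pm.$$
Denote the resulting quantities by $\alpha_{\omega,s}$, $\beta_\omega$, $b_{\omega,s}$ and $x_{\omega,s}$. Note that $\beta_\omega$ does not depend on $s$. Expanding the definitions, we get
\begin{align}
\alpha_{\omega,s}&=\theta^2+p\theta-z+(m+sd)\theta-(v+msd),\label{eq:alpha}\\
b_{\omega,s}&=sd\,(z+\varphi_{\omega,s}),\label{eq:b}
\end{align}
where
$$\varphi_{\omega,s}=v-2m^2-pm-\frac{f(m)}{sd}$$
does not depend on $z$. As polynomials in $z$, $a$ has degree exactly $2$ and $b$ has degree exactly $1$. So $x_{\omega,s}$ is a nonconstant rational function of $z$ of degree at most $2$.

Let $\Phi$ be the finite set of all $\varphi_{\omega,s}$, and take $z_1,\ldots,z_k$ from Lemma \ref{lem:thick}. Let $X_1,\ldots,X_J$ be all the composites $x_{\omega,s}\circ z_i$. We exclude the finitely many $w\in K$ for which some $X_j(w)$ is a root of $f$.

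Let $w$ be any other element of $K$. Choose $i$ so that, for $z=z_i(w)$, the set $z+\Phi$ lies in one coset $\delta H$ with $\delta\in K^*$. By (\ref{eq:b}),
$$b_{\omega,s}\in sd\delta H\qquad\mbox{for all }\omega=(m,v,d)\in\Omega\mbox{ and }s\in S.$$
In particular (\ref{eq:norm}) applies. Its left side is nonzero by the choice of $w$, so all the norms $\Nm(\alpha_{\omega,s})$ and $\Nm(\beta_\omega)$ are nonzero.

With $z$ now fixed, color $(y_1,y_2)\in K^2$ by the $H$-color of
$$\Nm(\theta^2+p\theta-z+y_1\theta-y_2).$$
By (\ref{eq:alpha}) and the defining property of $\Omega$, there is $\omega\in\Omega$ such that the coset $\Nm(\alpha_{\omega,s})H$ is the same for all $s\in S$. For this $\omega$, equation (\ref{eq:norm}) gives an element $\kappa\in K^*$ such that
$$f(x_{\omega,s})\in\kappa s^{-3}H\qquad\mbox{for all }s\in S.$$
Since the order of $K^*/H$ is prime to $3$, the cosets $\kappa s^{-3}H$ exhaust $K^*/H$. One of them is $C$, which proves the first assertion. The second follows because each $X_j$ has finite fibers.
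\end{proof}

M.~Junker and J.~Koenigsmann \cite{jk} conjecture that over an infinite field with finitely generated absolute Galois group, a smooth curve with a rational point has infinitely many. We record a consequence in this direction, in which $f$ is not required to split.

\begin{cor}
Let $n$ be a positive integer prime to $3$, and $K$ an infinite field such that $K^*/K^{*n}$ is finite. For every cubic polynomial $f$ over $K$, the curve $y^n=f(x)$ has infinitely many $K$-rational points.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:cubic} with $C=H=K^{*n}$.
\end{proof}

\section{The case of characteristic 2}

In this section $K$ is an infinite field of characteristic $2$. Separable quadratic extensions are now described by the additive group of $K$. We adapt the classical estimates for Kloosterman and Gauss sums to $K$, using averages invariant under the affine group, as in \cite{bm}.

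The group of maps $x\mapsto\lambda x+\mu$ with $\lambda\in K^*$ and $\mu\in K$ is solvable, hence amenable. So there is a positive linear functional $M$ on the bounded real functions on $K$ which is invariant under this group and satisfies $M(1)=1$. Since $K$ is infinite, changing a function at finitely many points does not change its mean. The form $M(\phi\psi)$ is positive semidefinite, so the inequalities of Cauchy-Schwarz and Bessel hold for it.

By a character we mean a homomorphism $\xi:(K,+)\to\{\pm1\}$. A nontrivial character has mean $0$, since some translate of it is its negative.

\begin{lem}\label{lem:kloos}
If $\xi$ is a nontrivial character and $c\in K$, then $\xi(x+c/x^2)$ has mean $0$.
\end{lem}

\begin{proof}
For $u\in K$, let $I(u)$ be the mean of $\xi(ux+c/x^2)$. The functions $\xi(ux)$ are orthonormal, so $\sum_uI(u)^2\leq1$ by Bessel's inequality.

For $\lambda\in K^*$, put $\phi_\lambda(x)=\xi(\lambda x+c/(\lambda x)^2)$, which has mean $I(1)$. If $\lambda\neq\mu$ and $\nu=\lambda^{-1}+\mu^{-1}$, then
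$$\phi_\lambda(x)\phi_\mu(x)=\xi\big((\lambda+\mu)x+c\nu^2/x^2\big).$$
Replacing $x$ by $\nu x$, we get $M(\phi_\lambda\phi_\mu)=I(\lambda/\mu+\mu/\lambda)$.

Let $\Lambda\subset K^*$ have $n$ elements. For fixed $\lambda$, the map $\mu\mapsto\lambda/\mu+\mu/\lambda$ is at most two-to-one. So by Cauchy-Schwarz the sum of $|M(\phi_\lambda\phi_\mu)|$ over $\mu\in\Lambda-\{\lambda\}$ is at most $\sqrt{2n}$. Hence
$$I(1)^2\leq M\bigg(\Big(\frac1n\sum_{\lambda\in\Lambda}\phi_\lambda\Big)^2\bigg)\leq\frac{1+\sqrt{2n}}{n}.$$
Letting $n\to\infty$ gives $I(1)=0$.
\end{proof}

\begin{lem}\label{lem:gauss}
If $\xi$ is a nontrivial character, $a\in K^*$ and $b\in K$, then $\phi(x)=\xi(ax^3+bx)$ has mean $0$.
\end{lem}

\begin{proof}
We have $\phi(x+h)\phi(x)=\phi(h)\psi(h,x)$, where
$$\psi(h,x)=\xi\big(a(hx^2+h^2x)\big)$$
is a character in each variable. Let $R$ be the subgroup of all $h$ such that $\psi(h,\cdot)$ is trivial.

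Suppose that $R$ has finite index in $K$. Choose $\mu\in K$ with $\mu^4\neq\mu$. Then $R\cap\mu^{-2}R$ has finite index, so it contains some $h\neq0$. For every $x\in K$,
$$1=\psi(h,\mu x)\psi(\mu^2h,x)=\xi\big(a(\mu+\mu^4)h^2x\big),$$
which is impossible as $\xi$ is nontrivial.

So there are infinitely many elements $h_i$ which are distinct modulo $R$. The functions $\phi(x+h_i)$ are orthonormal, and each has inner product $M(\phi)$ with the constant function $1$. By Bessel's inequality, $M(\phi)=0$.
\end{proof}

\begin{prop}\label{prop:two}
Let $g(x)$ be either $x+b+c/x^2$ or $ax^3+bx+c$, where $a\in K^*$ and $b,c\in K$. Let $H$ be a subgroup of finite index in $(K,+)$ and $C$ a coset of $H$. Then $g(x)\in C$ for infinitely many $x\in K^*$.
\end{prop}

\begin{proof}
Fix $y\in C$. The indicator function of $\{x\in K^*: g(x)\in C\}$ is
$$\frac1{[K:H]}\sum_\xi\xi(g(x)-y),$$
where $\xi$ runs over the characters trivial on $H$. By Lemmas \ref{lem:kloos} and \ref{lem:gauss}, its mean is $1/[K:H]>0$.
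\end{proof}

\section{Quadratic twists of positive rank over finitely generated fields}

Let $V_K$ be the group of continuous homomorphisms $G_K\to\{\pm1\}$, regarded as a vector space over $\bbf_2$. It is isomorphic to $K^*/K^{*2}$ if the characteristic is not $2$, and to $K/\{y^2+y: y\in K\}$ otherwise. For an elliptic curve $E/K$ and $\chi\in V_K$, let $E^\chi$ be the quadratic twist of $E$ by $\chi$. We identify
$$E^\chi(K)=\{P\in E(K_s)\mid \tau(P)=\chi(\tau)P\mbox{ for all }\tau\in G_K\}.$$
These points have degree at most $2$ over $K$. A point $P$ with $2P\neq O$ lies in $E^\chi(K)$ for at most one $\chi$.

\begin{prop}\label{prop:coset}
Let $E$ be an elliptic curve over an infinite field $K$, and $C$ a coset of a subgroup of finite index in $V_K$. Then there are $\chi\in C$ and $P\in E^\chi(K)$ with $2P\neq O$.
\end{prop}

\begin{proof}
If the characteristic is not $2$, write $E$ as $y^2=f(x)$ with $f$ cubic. The preimage of $C$ in $K^*$ is a coset of a subgroup whose index is a power of $2$. By Proposition \ref{prop:cubic} it contains a value $f(x)$, and we take $P=(x,\sqrt{f(x)})$.

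In characteristic $2$, by (\cite{sil}, Appendix A, Proposition 1.1), $E$ has an equation
$$y^2+xy=x^3+a_2x^2+a_6\qquad\mbox{or}\qquad y^2+a_3y=x^3+a_4x+a_6,$$
with $a_3\neq0$ in the second case. Put $y=xy_0$ or $y=a_3y_0$ respectively. The equation becomes $y_0^2+y_0=g(x)$ with $g$ as in Proposition \ref{prop:two}, and negation on $E$ becomes $y_0\mapsto y_0+1$. Choose $x\in K^*$ such that the class of $g(x)$ lies in $C$, and let $P$ be a point with this $x$-coordinate.
\end{proof}

The following lemma is well known (compare \cite{il13}, Proposition 6). We include a proof valid in every characteristic.

\begin{lem}\label{lem:torsion}
Let $E$ be an elliptic curve over a finitely generated field $K$. Then $E$ has only finitely many torsion points of degree at most $2$ over $K$. Hence for all but finitely many $\chi\in V_K$, the torsion subgroup of $E^\chi(K)$ is killed by $2$.
\end{lem}

\begin{proof}
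Extend $E$ to an elliptic curve over a regular finitely generated ring $R$ with fraction field $K$. In positive characteristic, we invert the Hasse invariant if it is nonzero, so that the fibers are all ordinary or all supersingular. Let $\mathfrak m$ be a maximal ideal of $R$, with residue field $\bbf_q$. The regular local ring $R_{\mathfrak m}$ is dominated by a valuation ring of $K$ with the same residue field. Extending the valuation to $\overline K$, we get a reduction homomorphism $E(\overline K)\to E_{\mathfrak m}(\overline{\bbf}_q)$. It sends points of degree at most $2$ into the finite group $E_{\mathfrak m}(\bbf_{q^2})$.

Reduction is surjective on $n$-torsion, because multiplication by $n$ is finite and flat. So it is injective on $n$-torsion whenever the two $n$-torsion groups have the same order. This holds for all $n$ if $K$ has positive characteristic. It holds for $n$ prime to $q$ if $K$ has characteristic $0$, and in that case we use two ideals $\mathfrak m$ of different residue characteristics. Either way, the torsion points of degree at most $2$ have bounded order.
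\end{proof}

\begin{thm}\label{thm:twist}
Let $E$ be an elliptic curve over an infinite finitely generated field $K$. Then every coset $C$ of every subgroup $W$ of finite index in $V_K$ contains infinitely many $\chi$ such that $E^\chi(K)$ has positive rank.
\end{thm}

\begin{proof}
Let $B\subset V_K$ be any finite set containing the exceptional characters of Lemma \ref{lem:torsion}. Since $K$ is Hilbertian, $V_K$ is infinite, and so is $W$. Hence $W$ has a subspace $W'$ with $|B|<[W:W']<\infty$. Some coset of $W'$ contained in $C$ is disjoint from $B$. Applying Proposition \ref{prop:coset} to it, we get $\chi\in C-B$ and $P\in E^\chi(K)$ with $2P\neq O$. As $\chi\notin B$, the point $P$ has infinite order. Since $B$ can be enlarged at will, the theorem follows.
\end{proof}

Over a number field, the rational functions of Proposition \ref{prop:cubic} allow us to count these twists. For a quadratic extension $L/K$, let $D_L$ be the absolute norm of its relative discriminant.

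\begin{thm}\label{thm:count}
Let $E$ be an elliptic curve over a number field $K$, and let $\sigma\in G_K^e$ and $\varepsilon>0$. For all sufficiently large $X$, there are at least $X^{1/4-\varepsilon}$ quadratic extensions $L$ of $K$ such that
$$L\subseteq\overline K^\sigma,\qquad D_L\leq X,\qquad \rank E(L)>\rank E(K).$$
\end{thm}

\begin{proof}
Implied constants may depend on $K$, $E$ and $\sigma$. Write $E$ as $y^2=f(x)$, where $f$ is monic with integral coefficients, and put $L_x=K(\sqrt{f(x)})$ for $x\in K$. Let $\Ht$ be the multiplicative height relative to $K$. If $\mathfrak b$ is the denominator ideal of $x$, then $f(x)\mathfrak b^4$ is an integral ideal of norm $\ll\Ht(x)^4$, and every odd prime which ramifies in $L_x$ divides it. So whenever $L_x\neq K$,
\begin{equation}\label{eq:disc}
D_{L_x}\ll\Ht(x)^4.
\end{equation}

Let $H\leq K^*$ consist of the elements whose square roots are fixed by $\sigma$. Its index divides $2^e$. Choose a subgroup $H'$ of index $2$ in $H$ containing $K^{*2}$, and apply Proposition \ref{prop:cubic} to the coset $C=H-H'$ of $H'$. By Schanuel's theorem \cite{sch}, there are $\gg Z^2$ elements $w\in K$ with $\Ht(w)\leq Z$. We have $\Ht(X_j(w))\ll\Ht(w)^2$, and each $x$ arises from at most $2J$ values of $w$. Hence for large $Y$ there are $\gg Y$ elements $x\in K$ with $\Ht(x)\leq Y$ and $f(x)\in C$. For these, $L_x$ is a quadratic extension fixed by $\sigma$, and $D_{L_x}\ll Y^4$.

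We bound the number of these $x$ which give one field $L$. Let $\chi$ be the character of $L$, and put $\ell=\log(16D_L)$, so that $\ell\ll\log Y$. Each such $x$ gives a point of $E^\chi(K)$ of canonical height $\hat h\ll\log Y$. We use three facts about $E^\chi(K)$.

First, its torsion subgroup has bounded order, by Lemma \ref{lem:torsion}. Second, each non-torsion point $P$ in it has $L_{x(P)}=L$, so (\ref{eq:disc}) gives $\ell\ll\hat h(P)+1$. Northcott's theorem in degree $2$ gives $\hat h(P)\gg1$, and therefore $\hat h(P)\gg\ell$. Third, by $2$-descent over the fixed number field $K(E[2])$ (\cite{sil}, Chapter X, Proposition 1.4), its rank $\rho$ is $O(1+\nu)$, where $\nu$ is the number of prime divisors of $D_L$. Thus $\rho\ll\ell/\log\ell$.

Packing balls in the Mordell-Weil lattice, we find that the number of $x$ giving $L$ is at most a constant times
$$\Big(1+O\big(\sqrt{\log Y/\ell}\,\big)\Big)^\rho\leq\exp\bigg(O\Big(\frac{\sqrt{\ell\log Y}}{\log\ell}\Big)\bigg)\leq\exp\bigg(O\Big(\frac{\log Y}{\log\log Y}\Big)\bigg).$$
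So we obtain at least $Y^{1-o(1)}$ distinct fields $L$. By Lemma \ref{lem:torsion}, $E^\chi(K)$ has positive rank for all but $O(1)$ of them, and then the rank grows in $L$. Finally, take $Y$ to be a small constant multiple of $X^{1/4}$.
\end{proof}

\section{The general result: $E$ over any field which is not algebraic over a finite field}

We now remove the hypothesis that $K$ is finitely generated and prove the main theorem.

\begin{thm}\label{thm:main}
Let $K$ be a field which is not algebraic over a finite field, and $E/K$ an elliptic curve. Then for every $e\geq0$ and every $\sigma=(\sigma_1,\ldots,\sigma_e)\in G_K^e$,
$$\dim_{\bbq}E(K(2)^\sigma)\otimes\bbq=|K|.$$
In particular, $E(K(2)^\sigma)$, $E(K_{ab}^\sigma)$ and $E(K_s^\sigma)$ have infinite rank.
\end{thm}

\begin{proof}
The dimension is clearly at most $|K|$. Choose an infinite finitely generated subfield $k\subseteq K$ over which $E$ has a Weierstrass equation. The $\sigma_i$ restrict to elements of $G_k$, and the characters trivial on them form a subgroup $W$ of finite index in $V_k$. By Theorem \ref{thm:twist}, for infinitely many $\chi\in W$ there is a non-torsion point $P_\chi\in E^\chi(k)$. These points lie in $E(K(2)^\sigma)$. They are linearly independent, because $G_k$ acts on them through distinct characters. This proves the theorem for countable $K$.

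If $K$ is uncountable, let $\mathcal T$ be a transcendence basis of $K/k$, so that $|\mathcal T|=|K|$. For $t\in\mathcal T$, let $W_t\leq V_{k(t)}$ be the subgroup of characters trivial on the $\sigma_i$. The image of $V_k$ has infinite index in $V_{k(t)}$, as one sees from the classes of $t-c$ for $c\in k$, or of $1/(t-c)$ in characteristic $2$. Since $W_t$ has finite index, there is a linear form on $V_{k(t)}$ which vanishes on $V_k$ but not on $W_t$. The elements of $W_t$ on which it is nonzero form a coset of a subgroup of finite index. So Theorem \ref{thm:twist} gives a character $\chi_t\in W_t$ not coming from $V_k$ and a non-torsion point
$$P_t\in E^{\chi_t}(k(t))\subseteq E(K(2)^\sigma).$$
Its $x$-coordinate lies in $k(t)$ but not in $k$, since otherwise $\chi_t$ would come from $V_k$. Thus the $x$-coordinates of the $P_t$ are algebraically independent over $k$. A nontrivial linear relation would make one $P_t$ algebraic over the field generated over $k$ by the others. Hence the $P_t$ are linearly independent.
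\end{proof}

\begin{cor}
Let $K$ be a field which is not algebraic over a finite field and has only finitely many separable quadratic extensions. Then every elliptic curve over $K$ has rank $|K|$ over $K$.
\end{cor}

\begin{proof}
The group $Gal(K(2)/K)$ is finite, so $K(2)^\sigma=K$ for a suitable $\sigma$.
\end{proof}

The hypothesis on $K$ in Theorem \ref{thm:main} is necessary, since every point over $\overline{\bbf}_q$ is torsion. One also cannot allow countably many automorphisms, since for a number field $K$ their fixed field can be $K$ itself. Lastly, $E$ cannot be replaced by an abelian variety of higher dimension. In dimension at least $3$ there is a familiar obstruction, namely G.~P.~Pirola's theorem \cite{pirola} that a very general Kummer variety contains no rational curve. A twisting argument gives one already in dimension $2$, with $e=0$.

\begin{prop}
There are a finitely generated field $K$ of characteristic $0$ and an abelian surface $A/K$ such that $A(K(2))$ is a torsion group.
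\end{prop}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity and $k=\bbq(\zeta)$. Let $E_0/k$ be the curve $y^2=x^3+1$, on which $\bbz[\zeta]$ acts, and put $B=E_0\times E_0$. Let $G\subset GL_2(\bbz[\zeta])$ be generated by $\mathrm{diag}(\zeta,1)$ and the interchange of the two coordinates. Its diagonal subgroup is $\Delta\cong(\bbz/3\bbz)^2$. The group $G$ acts faithfully on $\bba^2_k$ and on $B$. Put $K=k(\bba^2)^G$, and let $A/K$ be the twist of $B$ given by the generic fiber of $(\bba^2\times B)/G\to\bba^2/G$.

The space $A(K(2))\otimes\bbq$ is the sum of its eigenspaces for the characters in $V_K$. So it suffices to show that a point $P\in A(\overline K)$ with $\tau(P)=\pm P$ for all $\tau\in G_K$ is torsion. Such a point defines a $K$-point of $A/\{\pm1\}$, that is, a $G$-equivariant rational map
$$\phi:\bba^2\dashrightarrow B/\{\pm1\}.$$
Extend scalars to $\bbc$. The target is birational to a K3 surface, so $\phi$ is not dominant. The closure $R$ of its image is therefore a $G$-stable point or rational curve.

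Since $PGL_2(\bbc)$ has no subgroup isomorphic to $(\bbz/3\bbz)^2$, the kernel of the action of $\Delta$ on $R$ is nontrivial. This kernel is stable under the interchange of coordinates, so it contains $g=\mathrm{diag}(\zeta,\zeta)$ or $g=\mathrm{diag}(\zeta,\zeta^{-1})$. Every point $Q\in B$ above $R$ then satisfies $gQ=\pm Q$, and so lies in the kernel of the isogeny $g^2-1$. Hence $R$ is the image of a single torsion point, and $P$ is torsion.
\end{proof}

\end{document}
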